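\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Err}{\mathcal E}
\newcommand{\src}{\mathsf s}
\newcommand{\im}{\mathrm i}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Finite-speed diffusion restores well-posedness\\ of measure dynamics with sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\ge2$ we construct a deterministic, time-periodic, divergence-free vector field, with arbitrarily small speed, that regularizes transport equations as a Brownian noise does. When it is added to a Measure Differential Equation with sources whose mean velocity is only H\"older continuous in space, every initial measure generates a solution that immediately acquires a density, while its support spreads at finite speed. One field works for all such equations and all H\"older exponents.

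We also prove that this solution is the only one with any positive fractional Sobolev regularity. It is the limit of the whole family of viscous approximations, and depends continuously on the datum. From almost every initial time, this dependence is H\"older of every order below one for the generalized Wasserstein distance. No Dirac germ has to be prescribed.
\end{abstract}

\medskip
\noindent{\bf Keywords:} Measure dynamics, finite-speed diffusion, regularization by noise, generalized Wasserstein distance

\noindent{\bf MSC2020:} 35Q49, 35R06, 35A02, 60H50

\section{Introduction}

Transport equations for measures describe individuals and continuous populations in a single language. Piccoli \cite{MDE} enlarged this language by letting a Probability Vector Field (PVF) assign to each measure $\mu$ a measure $V[\mu]$ on the tangent bundle, with first marginal $\mu$. Piccoli and Rossi \cite{PR} added creation of mass, obtaining the Measure Differential Equation with sources $\dot\mu=V[\mu]\oplus\src[\mu]$. Their purpose was a well-posed theory containing transport, sources and diffusion with finite speed.

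Two difficulties remain in this program. The first is dimension: the basic examples of finite-speed diffusion in \cite{MDE,PR} use the cumulative distribution function, hence the order of the real line. The second is selection: stable solutions are built under Lipschitz-type conditions, and uniqueness is obtained after prescribing the evolution of sums of Dirac masses (a Dirac germ). The extension to growth and decay in \cite{DGMS} has the same structure. Dissipativity gives an intrinsic selection \cite{CSS1}, but it is a one-sided Lipschitz condition, and the totally dissipative flows of \cite{CSS2} preserve finite sums of Dirac masses.

With infinite speed, both difficulties disappear. A Brownian noise spreads Dirac masses and restores uniqueness for rough drifts \cite{Zv,Ve,FGP}. Uniqueness can also be restored by a sufficiently irregular deterministic path \cite{CG,GG}, even for mean-field equations \cite{HM}. All these perturbations have unbounded velocity. Sending the noise to zero gives back a finite speed, but the limit need not be unique \cite{CCS,AV,GGS}.

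A rough velocity field can spread a Dirac mass on its own. This is the spontaneous stochasticity of turbulence theory \cite{BGK}, closely tied to anomalous dissipation \cite{DEIJ,CCS,AV,EL}. The closest deterministic result is due to Hess-Childs and Rowan \cite{HR}, whose field disperses and regularizes a passive scalar uniformly in the viscosity. For random fields see \cite{FM,OU}. These works treat linear transport by the constructed field. They do not provide one field that keeps its effect when an arbitrary rough drift, possibly much larger and depending on the solution, is superposed on it.

In this article we construct such a field $b(t,x)$. Writing $(V+b)[\mu]$ for the image of $V[\mu]$ under $(x,v)\mapsto(x,v+b(t,x))$, we study
\begin{equation}\label{e-MDE}
\dot\mu=(V+b)[\mu]\oplus\src[\mu].
\end{equation}

Let $\M$ be the set of finite positive Borel measures on $\R^n$, and let $|\cdot|$ denote the total variation of a measure. Set $D_yf=f(\cdot+y)-f$ and, for $0<p\le1$,
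\[
\|f\|_{C^p}=\max\Big\{\|f\|_\infty,\ \sup_{y\ne0}|y|^{-p}\|D_yf\|_\infty\Big\},\qquad
d_p(\mu,\nu)=\sup_{\|f\|_{C^p}\le1}\int f\,d(\mu-\nu).
\]
The distance $d_1$ is the generalized Wasserstein distance $W^g$, see \cite{PRgw}. Each $d_p$ metrizes narrow convergence. We assume that, for some $\gamma\in(0,\frac12]$ and $L>0$, the following holds.
\begin{description}
\item[(V)] The fibers of $V[\mu]$ have mean $u[\mu](x)$ for $\mu$-almost every $x$, where $u:\M\to C^\gamma(\R^n;\R^n)$ satisfies
\[\|u[\mu]-u[\nu]\|_{C^\gamma}\le L\,d_\gamma(\mu,\nu).\]
\item[(s)] The measures $\src[\mu]\in\M$ are supported in a fixed ball, and
\[d_{1-\gamma}(\src[\mu],\src[\nu])\le L\,d_\gamma(\mu,\nu).\]
\end{description}
Up to a change of $L$, both hypotheses become weaker as $\gamma$ decreases. The weak formulation of \cite{PR} involves only the mean velocity, see also \cite{CCDP}. We state it together with its viscous version.

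\begin{definition}[Solution]
Let $\kappa\in[0,1]$. A solution with viscosity $\kappa$, starting at time $t_0$, is a continuous curve $\mu:[t_0,\infty)\to\M$ such that, in the sense of distributions,
\begin{equation}\label{e-PDE}
\partial_t\mu+\dv\big((b+u[\mu])\mu\big)=\kappa\Delta\mu+\src[\mu].
\end{equation}
A solution to \eqref{e-MDE} is a solution with viscosity $0$.
\end{definition}

Our selection criterion uses the norm of the Sobolev space $W^{\sigma,1}$, $0<\sigma<1$:
\[
\|\rho\|_\sigma=|\rho|+\int_{|y|\le1}|D_y\rho|\,\frac{dy}{|y|^{n+\sigma}}.
\]
A measure with finite norm is absolutely continuous.

\begin{definition}[Regular solution]
A solution is regular if for each compact interval $I\subset(t_0,\infty)$ there is $\sigma>0$ such that $\sup_{t\in I}\|\mu_t\|_\sigma<\infty$.
\end{definition}

Our two main results are the following. The first gives existence and finite-speed diffusion.

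\begin{theorem}\label{t-ex}
Let $n\ge2$ and $\varepsilon>0$. There is a divergence-free Borel field $b:\R\times\R^n\to\R^n$, with $|b|\le\varepsilon$, $1$-periodic in each variable and continuous in $x$ uniformly in $t$, with the following property.

For all $V,\src$ satisfying {\bf (V)}, {\bf (s)} with any $\gamma$, all $t_0\in\R$ and all $\bar\mu\in\M$, equation \eqref{e-MDE} has a regular solution with $\mu_{t_0}=\bar\mu$. On bounded time intervals it satisfies
\begin{equation}\label{e-reg}
\|\mu_t\|_\sigma\le C(t-t_0)^{-8\sigma},\qquad 0<\sigma\le\gamma/128.
\end{equation}
The support of $\mu_t$ lies within distance $\int_{t_0}^t(\varepsilon+\|u[\mu_r]\|_\infty)\,dr$ of $\supp\bar\mu\cup\bigcup_{r\in[t_0,t]}\supp\src[\mu_r]$.
\end{theorem}

The second gives uniqueness and stability.

\begin{theorem}\label{t-un}
The field constructed for Theorem \ref{t-ex} also has the following properties, for all $V,\src$ satisfying {\bf (V)}, {\bf (s)}.
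\begin{enumerate}
\item For every $t_0$ and $\bar\mu$ the regular solution $\mu_t=S_{t_0,t}\bar\mu$ is unique. In particular, $S_{t_1,t}S_{t_0,t_1}=S_{t_0,t}$ for $t_0\le t_1\le t$, and $S_{t_0+1,t+1}=S_{t_0,t}$.
\item Let $\bar\mu^m\to\bar\mu$ and $\kappa_m\to0$, with $\kappa_m\in[0,1]$. The regular solutions with data $\bar\mu^m$ and viscosities $\kappa_m$ converge to $S_{t_0,t}\bar\mu$ in $W^g$, locally uniformly in $t\ge t_0$.
\item Let $t_0$ lie outside a null set that depends only on $b$, and let $0<p<\beta<1$. Then, on bounded time intervals,
\begin{align}
|S_{t_0,t}\bar\mu-S_{t_0,t}\bar\nu|&\le C(t-t_0)^{-\beta}\,d_p(\bar\mu,\bar\nu),\label{e-TV}\\
W^g(S_{t_0,t}\bar\mu,S_{t_0,t}\bar\nu)&\le C\,W^g(\bar\mu,\bar\nu)^p.\label{e-flat}
\end{align}
\end{enumerate}
The constants in \eqref{e-reg}--\eqref{e-flat} depend on the initial measures only through a bound on their masses.
\end{theorem}

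We point out two cases.
\begin{itemize}
\item Let $u[\mu]=u_0+J*\mu$ and $\src[\mu]=\src_0+c\mu$. Here $u_0,J,c$ are bounded and H\"older continuous, and $c\ge0$, $\src_0\in\M$ have compact support. Without $b$, uniqueness and continuous dependence can fail even for $J=0$, $\src=0$. With $b$, both theorems apply to all measure data.
\item Let $u=0$ and $\src=0$. Each integral curve of $b$ carries a Dirac solution, and regularity discards all of them. Two Dirac masses at distance $3\varepsilon(t-t_0)$ still have disjoint evolutions at time $t$, so \eqref{e-TV} fails for $\beta<p$.
\end{itemize}

For ordinary differential equations we obtain a finite-speed form of regularization by noise.

\begin{corollary}\label{c-ode}
For every bounded H\"older field $u$ on $\R^n$ and every starting time and point, the solutions of
\[dX=(u(X)+b(t,X))\,dt+\sqrt{2\kappa}\,dW\]
converge in law as $\kappa\to0$. The limit is a Markov process with absolutely continuous transition probabilities, whose paths solve $\dot X=u(X)+b(t,X)$.
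\end{corollary}

\begin{remark}
The field $b$ is only measurable in time, and is not H\"older continuous in space uniformly in time. Since it depends on time, a periodic evolution system replaces the semigroup of \cite{PR}. Our hypotheses do not contain those of \cite{PR}: for instance, a point source whose position depends on $\mu$ is not covered. We make no claim about the lattice scheme of \cite{MDE,PR}.
\end{remark}

At each time, $b$ is either zero or one sinusoidal shear. The shear accelerates through a large range of phase velocities, so that it resonates with any given drift. It is preceded by a short run of finer shears, and followed by a long run of still finer ones. Together, the two runs erase its phase. The short run makes backward solutions almost Lipschitz on average in time. The long run gives forward solutions a fixed fractional regularity at all times. The two regularities add up to more than one derivative, which allows us to absorb a H\"older drift and the nonlinearity.

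Several tools are borrowed. Sine shears with random phases go back to Pierrehumbert \cite{Pi}, and cascades of alternating shears appear in \cite{DEIJ,CCS,AV,EL}. We use the commutator of Constantin, E and Titi \cite{CET}. We freeze the drift on a time interval that depends on the scale, in the spirit of \cite{DF}.

The article is organized as follows. Section \ref{s-tools} defines $b$ and develops the linear estimates. Section \ref{s-proof} proves the main results: existence in Section \ref{s-ex}, uniqueness and stability in Section \ref{s-un}.

\section{Dynamics driven by a cascade of shears}\label{s-tools}

\subsection{Distances and fractional norms}

For a distribution $h$, we write $\|h\|_{-p}$ for the supremum of $\pair fh$ over smooth $f$ with bounded derivatives and $\|f\|_{C^p}\le1$. Thus $d_p(\mu,\nu)=\|\mu-\nu\|_{-p}$. We denote by $f^\lambda$ the mollification of $f$ by a standard even nonnegative kernel supported in the ball of radius $\lambda$. We use three classical inequalities, where $\sigma<\alpha$:
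\begin{equation}\label{e-std}
\|\rho\|_{-p}\le C|\rho|^{1-p}\|\rho\|_{-1}^p,\qquad
\|f\rho\|_\sigma\le C\|f\|_{C^\alpha}\|\rho\|_\sigma,\qquad
\|\dv F\|_{-(1-\sigma)}\le C\|F\|_\sigma.
\end{equation}
The first follows by mollifying the test function, and the second from the product rule for $D_y$. The third is the duality of $W^{\sigma,1}=B^\sigma_{1,1}$ with $B^{-\sigma}_{\infty,\infty}$, see \cite{Tr}.

\subsection{The vector field $b$}

Fix an integer $j_0\ge200$, large enough in terms of $n$ and $\varepsilon$. For $j\ge j_0$ set
\[
\ell_j=2^{-j^2},\quad A_j=\frac{2^{-j}}j,\quad \varrho_j=2^{5j}\ell_j,\quad
a_j=A_j\varrho_j=\frac{2^{4j}}j\ell_j,\quad \tau_j=2^{11j}\ell_j,\quad T_j=2^{40j}\ell_j.
\]
A shear of level $j$ will have wavelength $\ell_j$, speed $A_j$ and duration $\tau_j$. It will displace mass by about $a_j$.

Dyadic intervals are taken closed on the left and open on the right. We define recursively a family of dyadic time intervals, called \emph{blocks}. A block $B$ of level $j$ has length $T_j$ and carries a direction $e_B\in\{e_1,\dots,e_n\}$. We write $e_B'$ for the next direction in cyclic order, and $s_B$ for the left endpoint of $B$.

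All dyadic intervals of length $T_{j_0}$ are blocks of level $j_0$, with direction $e_1$. A block $B$ of level $j$ is divided into three consecutive parts, which contain its \emph{children}.
\begin{enumerate}
\item The \emph{head} is tiled by $nj^6$ blocks of level $j+2$, whose directions alternate cyclically.
\item The \emph{middle} has length $T_{j+2}$. For $l=j+60,j+61,\dots$ in turn, consider its dyadic subintervals of length $2^{20l}T_l$ that meet no child already chosen. In each of them, the first subinterval of length $T_l$ becomes a child of level $l$, with direction $e_1$.
\item The \emph{tail} is the rest of $B$. It is tiled by blocks of level $j+3$, whose directions alternate cyclically.
\end{enumerate}
The \emph{window} of $B$ is the initial part of the middle of length $\tau_j$, and $t_B$ is its midpoint. Let $E_B$ be the window minus the children of $B$. The sets $E_B$ are pairwise disjoint. Given phases $\theta=(\theta_B)$, define
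\begin{equation}\label{e-b}
b^\theta(t,x)=A_j\cos\Big(\frac{2\pi\,x\cdot e_B'}{\ell_j}-\frac{\pi(t-t_B)^2}{\varrho_j^2}+\theta_B\Big)e_B\qquad\text{for }t\in E_B,
\end{equation}
and $b^\theta=0$ at all other times. {\bf The field of Theorems \ref{t-ex} and \ref{t-un} is $b=b^0$.} It is periodic, divergence-free and bounded by $\min\{1,\varepsilon\}$. It is continuous in $x$ uniformly in $t$ because $A_j\to0$.

We record some consequences of these choices. Since $T_{j+2}=2^{76-4j}T_j$, the tail covers at least half of $B$. Since $T_{j+3}=2^{111-6j}T_j$, it contains at least $j^32^{5j}$ children of each direction. For $l=j+60$ one has $2^{20l}T_l=2^{-60j}\ell_j<\tau_j$. Hence the children in the window have total length at most
\begin{equation}\label{e-fill}
2^{-20j}\tau_j=2^{-9j}\ell_j.
\end{equation}

\begin{lemma}\label{l-dense}
For $i\ge j_0$, each interval of length $2T_i$ contains blocks of every level $j\ge i+62$.
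\end{lemma}
\begin{proof}
The interval contains a dyadic interval $I$ of length $T_i$. A block of level $l$ contains blocks of all levels at least $l+2$, so it suffices to find in $I$ a block of level at most $i+60$. Let $B$ be the smallest block containing $I$. Its level is at most $i$, and we may assume $B\ne I$.

The interval $I$ meets a child of $B$ of level at most $i+60$. This is clear if $I$ meets the head or the tail. Otherwise it follows from stage $l=i+60$ of the construction of the middle. This child does not contain $I$, so it is contained in $I$.
\end{proof}

\subsection{Averaging over the phases}

Fix a constant drift $w\in\R^n$, a viscosity $\kappa\in[0,1]$ and a large integer $K$. Let $b^{\theta,K}$ be the field \eqref{e-b} with the shears of level greater than $K$ removed. Define $P^\theta_{s,t}f(x)=\E f(X_t)$, where
\[
dX=(w+b^{\theta,K}(r,X))\,dr+\sqrt{2\kappa}\,dW,\qquad X_s=x.
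\]
Let $H_{s,t}$ be the convolution operator obtained by deleting $b^{\theta,K}$. A star denotes the adjoint action on measures. Duhamel's formula and incompressibility give
\begin{equation}\label{e-duh}
\|(P^\theta_{s,t}-H_{s,t})f\|_\infty\le A(t-s)\|\nabla f\|_\infty,\qquad
|(P^\theta_{s,t}-H_{s,t})^*\rho|\le A(t-s)|\nabla\rho|,
\end{equation}
where $A\le1$ is the supremum of $|b^{\theta,K}|$ over the times in $[s,t]$.

\begin{definition}
The operator $Q^\theta_{s,t}$ is the average of $P^\theta_{s,t}$ over the phases of the blocks contained in $[s,t]$, taken independent and uniform on $[0,2\pi]$. The other phases remain fixed. We write $Q_{s,t}=Q^0_{s,t}$, and $Q_B=Q_{s,t}$ when $B=[s,t)$ is a block.
\end{definition}

These are Markov operators. During a block $B$, only the phases of $B$ and of its descendants matter, and a translation in space merely shifts them. Therefore $Q_B$ is a convolution:
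\[Q_Bf(x)=\E f(x+Z_B),\]
where $Z_B$ is the displacement during $B$ of the process with random phases started at the origin.

Let $B$ have level $j\le K$. Let $I=[s,t]\subset\overline B$ be an interval whose endpoints are interior to no child of $B$. Denote by $R_I^{\theta_B}$ the average of $P^\theta_{s,t}$ over the phases of the strict descendants of $B$.

\begin{lemma}\label{l-shear}
There are random variables $Y\in\R^n$ and $\zeta\in\mathbb C$, not depending on $x$ or $\theta_B$, such that
\begin{equation}\label{e-R}
R_I^{\theta_B}f(x)=\E f\Big(x+Y+\operatorname{Re}\big(\zeta e^{\im(\theta_B+2\pi x\cdot e_B'/\ell_j)}\big)e_B\Big),
\end{equation}
and $\E|\zeta|\le Ca_j$ with $C$ absolute. If $I=\overline B$, $|w|\le2^{j-2}$ and $\kappa\le2^{-25j}\ell_j$, then $a_j/2\le|\zeta|\le2a_j$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
The displacement during a child $B'$ is independent of the past and has the law of $Z_{B'}$. Let $Y_r$ start from $0$ at time $s$, with increment $Z_{B'}$ over each child of level at most $K$, and with $dY=w\,dr+\sqrt{2\kappa}\,dW$ elsewhere. The shear of $B$ does not change $x\cdot e_B'$. Hence \eqref{e-R} holds with $Y=Y_t$ and
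\[
\zeta=A_j\int_{E_B\cap I}\exp\Big(\frac{2\pi\im\,Y_r\cdot e_B'}{\ell_j}-\frac{\pi\im(r-t_B)^2}{\varrho_j^2}\Big)dr.
\]
Let $I'$ be the intersection of $I$ with the window, and normalize $W$ to vanish at its left endpoint. Define $\zeta'$ by the same integral, taken over $I'$, with $wr+\sqrt{2\kappa}W_r$ in place of $Y_r$. Each $Z_{B'}$ differs from the corresponding increment of this process by at most the length of $B'$. By \eqref{e-fill}, the two processes differ on $E_B\cap I$ by a vector independent of $r$ plus an error of at most $2^{-9j}\ell_j$. Since $A_j\tau_j=2^{6j}a_j$, we get
\[\big||\zeta|-|\zeta'|\big|\le C2^{-3j}a_j.\]

Consider the Fresnel integral
\[\Phi(\xi)=A_j\int_{I'}e^{\im\xi r-\pi\im(r-t_B)^2/\varrho_j^2}\,dr.\]
Completing the square gives $|\Phi(\xi)|\le CA_j\varrho_j=Ca_j$ for every real $\xi$. Put $\xi_0=2\pi w\cdot e_B'/\ell_j$. Let $\Xi$ be a Cauchy variable, equal to zero if $\kappa=0$, with characteristic function $\exp(-4\pi^2\kappa|r|/\ell_j^2)$. Expanding the squares, we find
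\[\E|\zeta'|^2=\E|\Phi(\xi_0+\Xi)|^2\le Ca_j^2.\]
This proves the upper bound.

Under the additional assumptions, $I'$ is the whole window. The stationary point of $\Phi(\xi_0)$ is $t_B+2^{10j}\ell_j\,w\cdot e_B'$. Its distance from the endpoints is at least $\tau_j/4=2^{6j-2}\varrho_j$, so $|\Phi(\xi_0)|=a_j(1+O(2^{-6j}))$. Moreover,
\[\E|\zeta'-\Phi(\xi_0)|\le CA_j\tau_j\sqrt{\kappa\tau_j}/\ell_j\le C2^{-j}a_j.\]
We conclude by Markov's inequality, since $j_0$ is large.
\end{proof}

From now on we assume $|w|\le R$, and fix $j_1\ge j_0$ with $2^{j_1-2}\ge R$.

\begin{lemma}\label{l-block}
Let $B$ have level $j$, with $j_1\le j\le K-3$.
\begin{enumerate}
\item The law of $Z_B$ is a sum $\pi_1+\pi_2$ of positive measures, with $|\nabla\pi_1|\le C/\ell_j$ and $|\pi_2|\le\exp(-2^j)$.
\item One has $\|R^0_{\overline B}-Q_B\|_{L^\infty\to L^\infty}\le4^{-j^3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
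In this proof, constants depend only on $n$. Let $B'$ have level $l\in[j_1,K]$ and direction $e$. Let $U$ be the uniform probability on the segment $[-a_l/2,a_l/2]e$. We claim that
\begin{equation}\label{e-doeb}
\operatorname{law}(Z_{B'})\ge c\,U*\pi\quad\text{for some probability measure }\pi.
\end{equation}

Suppose first that $\kappa\le2^{-25l}\ell_l$. Condition on $(Y,\zeta)$ in Lemma \ref{l-shear}, with $a_l/2\le|\zeta|\le2a_l$. The variable $\operatorname{Re}(\zeta e^{\im\theta_{B'}})$ has density at least $1/(2\pi a_l)$ on $[-a_l/2,a_l/2]$, which gives \eqref{e-doeb}.

Suppose now that $\kappa>2^{-25l}\ell_l$. The windows of $B'$ and of its descendants of level at most $K$ cover a fraction at most $\sum_{m\ge l}2^{-29m}\le\frac12$ of $B'$. The averaged evolution over each maximal one is a convolution, and different maximal windows involve different phases. At the remaining times the field vanishes. Thus the law of $Z_{B'}$ has a Gaussian convolution factor of variance at least $\kappa T_l\ge a_l^2$ in the direction $e$. This again gives \eqref{e-doeb}.

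Consider the convolution of the laws of $N$ such blocks, all of level $l$ and direction $e$. By \eqref{e-doeb} and the binomial tail bound, outside a part of mass $e^{-c'N}$ it is a mixture of measures having a factor $U^{*m}$ with $m\ge cN/2$. On its line, $U^{*m}$ has an even unimodal density bounded by $C/(a_l\sqrt m)$. Hence this convolution is a sum $\pi'+\pi''$ of positive measures with
\begin{equation}\label{e-run}
|\partial_e\pi'|\le\frac C{a_l\sqrt N},\qquad|\pi''|\le e^{-c'N}.
\end{equation}
Observe that
\[a_{j+2}=\frac{16\,\ell_j}{j+2},\qquad a_{j+3}=\frac{2^{3-2j}\ell_j}{j+3}.\]
Applying \eqref{e-run} to $N=2^{5j}$ children of the tail in each of the $n$ directions proves the first statement.

For the second, let $m=j^3$, and let $\mathcal T_y$ denote translation by $ye_B'$. Among the children of direction $e_B'$, select $m$ disjoint groups of $j^3$ children in the head, and $m$ disjoint groups of $2^{5j}$ children in the tail. By \eqref{e-run}, the law $\pi$ of each group satisfies
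\begin{equation}\label{e-eighth}
|\mathcal T_y\pi-\pi|\le\tfrac18\qquad\text{for }|y|\le\ell_j.
\end{equation}
Write $R^0_{\overline B}=Q_{\rm head}R_{\rm mid}Q_{\rm tail}$, where the outer factors are convolutions, and set
\[F(y)=(\mathcal T_yQ_{\rm head})\,R_{\rm mid}\,(\mathcal T_{-y}Q_{\rm tail}).\]
By \eqref{e-R}, this conjugation only shifts $\theta_B$. So $F$ has period $\ell_j$, and its mean is $Q_B$.

Subtracting the mean is a projection. It equals minus the average of the difference operators $D_z$ over $z\in[0,\ell_j]$. Applying it $m$ times, we see that $F(0)-Q_B$ is, up to sign, an average of the operators $D_{z_1}\cdots D_{z_m}F(0)$. The product rule splits each of these into $2^m$ terms, in which every difference falls on the head or on the tail. We assign different differences to different groups. By \eqref{e-eighth}, each term has norm at most $8^{-m}$, and the sum has norm at most $4^{-m}$.
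\end{proof}

\subsection{Estimates for constant drifts}

The random map in \eqref{e-R} preserves volume. Both this map and its inverse have Lipschitz constant at most $1+2\pi|\zeta|/\ell_j$. Hence $R_I^{\theta_B}$ increases $\|\nabla f\|_\infty$, and its adjoint increases $|\nabla\rho|$, by at most the factor
\[\Lambda_j=C_02^{4j}/j,\]
where $C_0\ge1$ is absolute. The next lemma shows that only incomplete blocks contribute such factors.

\begin{lemma}\label{l-prop}
Let $j_0\le k\le K$. Let $\Gamma_k(s,t)$ be the product of the $\Lambda_j$ over the blocks $B\not\subset[s,t]$ of level $j\le k$ for which $E_B\cap[s,t]$ has positive measure. Then, for all $\theta$ and $y$,
\begin{align*}
\|D_yQ^\theta_{s,t}f\|_\infty&\le C\,\Gamma_k(s,t)(|y|+T_k)\|\nabla f\|_\infty,\\
|D_y(Q^\theta_{s,t})^*\rho|&\le C\,\Gamma_k(s,t)(|y|+T_k)|\nabla\rho|.
\end{align*}
\end{lemma}
\begin{proof}
Remove from $[s,t]$ the maximal blocks of level greater than $k$ having $s$ or $t$ in their interior. This removes at most two end intervals, each of length at most $T_k$. The rest consists of complete blocks of level $j_0$ and of at most one interval $I_B$ for each incomplete block $B$ of level at most $k$. Here $I_B$ is $B\cap[s,t]$ minus the incomplete children of $B$.

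Each averaged phase acts in only one of these pieces, so $Q^\theta_{s,t}$ factorizes. Complete blocks give convolutions. The interval $I_B$ gives $R_{I_B}^{\theta_B}$, which is also a convolution if $E_B\cap[s,t]$ is negligible. If we replace the two end factors by $H$, gradients are therefore multiplied by at most $\Gamma_k(s,t)$. By \eqref{e-duh}, these replacements cost at most $2\Gamma_k(s,t)T_k$ times the initial gradient.
\end{proof}

For $r\in(0,\infty]$, let $G_k^r(s)$ be the product of the $\Lambda_j$ over the blocks of level $j\le k$ and length $T_j\le r$ that contain $s$ outside their tail. Empty products equal $1$. For $0<\beta<1$ set
\[
g^r(s)=\sum_{k\ge0}2^{-k^{3/2}}G_k^r(s)\ge1,\qquad m_\beta(s,t)=(t-s)^{-\beta}g^{t-s}(s).
\]

\begin{lemma}\label{l-weight}
For all $s<t$ one has
\begin{equation}\label{e-m1}
\int_s^tm_\beta(r,t)\,dr\le C(t-s)^{1-\beta},\qquad\sum_{B\subset[s,t]}4^{-j(B)^3}\le C(t-s),
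\end{equation}
where $j(B)$ is the level of $B$. Moreover, almost every time has the following property. If it is taken as the origin, then for all $\beta,\beta'\in(0,1)$ and $t\in(0,1]$,
\begin{equation}\label{e-m2}
\begin{gathered}
\liminf_{s\downarrow0}m_\beta(s,t)\le Ct^{-\beta},\qquad
\int_0^tm_\beta(r,t)r^{-\beta'}dr\le Ct^{1-\beta-\beta'},\\
\sum_{0<s_B\le t}4^{-j(B)^3}s_B^{-\beta}\le Ct^{1-\beta}.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Let $f_j$ equal $\Lambda_j$ on the heads and middles of the blocks of level $j$, and $1$ elsewhere. Let $M_j$ be the supremum of the means of $f_j\cdots f_k$ over dyadic intervals of length $T_j$, with $M_j=1$ for $j>k$.

On such an interval that is not a block, $f_j=1$ and the mean is at most $M_{j+1}$. On a block of level $j$, we have $f_{j+1}=1$, and $f_j$ is constant on dyadic intervals of length $T_{j+2}$. There the mean is at most
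\[\big(1+\Lambda_j(nj^6+1)2^{76-4j}\big)M_{j+2}\le Cj^5M_{j+2}.\]
Hence $M_j\le(Ck^5)^k$. It follows that $\int_Ig^r\le C|I|$ for each interval of length $|I|\ge r$.

Splitting $[s,t]$ dyadically according to the distance from $t$ gives the first bound in \eqref{e-m1}. The second holds because $[s,t]$ contains at most $2^{j^2}(t-s)$ blocks of level $j$.

The measure $\varpi=g^\infty\,dr+\sum_B4^{-j(B)^3}\delta_{s_B}$ is periodic and locally finite. By Lebesgue's differentiation theorem, almost every choice of origin satisfies $\varpi([0,r])\le Cr$ for all $r>0$. Then \eqref{e-m2} follows by splitting dyadically near $0$, and using \eqref{e-m1} on $[t/2,t]$.
\end{proof}

\begin{proposition}\label{p-const}
Let $0<p<\beta<1$, $\delta=t-s\in(0,T_{j_1}]$ and $\|f\|_\infty\le1$. For $K$ large enough, independently of $s,t$ in the first two bounds, one has
\begin{align}
\|D_yQ_{s,t}f\|_\infty&\le C\,m_\beta(s,t)(|y|+T_K)^p,\label{e-back}\\
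|D_yQ_{s,t}^*\rho|&\le C\delta^{-1}(|y|+T_K)^{1/4}|\rho|,\label{e-forw}\\
\|D_yQ_{s,t}f\|_\infty&\le\omega(\delta)\qquad\text{if }|y|\le\delta^5.\label{e-mod}
\end{align}
Here $\omega(\delta)\to0$ as $\delta\to0$. The constant $C$ and the function $\omega$ do not depend on $s,t,K,\kappa$, or on $w$ with $|w|\le R$.
\end{proposition}
\begin{proof}
Define $i$ by $2T_i\le\delta<2T_{i-1}$, and let $i+65\le k\le K$. By Lemma \ref{l-dense}, there is a block $B=[s',t')\subset[s,t]$ of level $j=\max\{i+62,\lceil\sqrt k\rceil\}$. We have
\[j_1\le j\le K-3,\qquad \ell_j^{-1}\le2^{Ck}\delta^{-1},\qquad\exp(-2^j)\le CT_k.\]
Conditioning on the phases of the ancestors of $B$, we write $Q_{s,t}$ as an average of the products $Q^\theta_{s,s'}Q_BQ^\theta_{t',t}$. We now bound $\Gamma_k(s,s')$ and $\Gamma_k(t',t)$.

Each level contributes at most two factors. If a block $B'$ of level at most $i-3$ has $E_{B'}\cap[s,t]\ne\emptyset$, then $[s,t]\subset B'$, because its head and tail are longer than $\delta$. There is at most one such block, since $E_{B'}$ avoids the descendants of $B'$. For either value of $j$, the levels below $j$ thus contribute at most $2^{Ck}$ in total.

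A block of level at least $j$ has length at most $\delta$, and has neither $s'$ nor $t'$ in its interior. If it contributes to $\Gamma_k(s,s')$, it therefore contains $s$ outside its tail. If it contributes to $\Gamma_k(t',t)$, it contains $t$ outside its head. The levels of the latter blocks differ by at least $3$, so their sum is at most $k^2/6+Ck$. Hence
\[\Gamma_k(s,s')\le2^{Ck}G_k^\delta(s),\qquad\Gamma_k(t',t)\le2^{Ck+2k^2/3}.\]
The first part of Lemma \ref{l-block} and Lemma \ref{l-prop} now give
\begin{align}
\|D_yQ_{s,t}f\|_\infty&\le2^{Ck}\delta^{-1}G_k^\delta(s)(|y|+T_k),\label{e-bk}\\
|D_yQ_{s,t}^*\rho|&\le2^{Ck+2k^2/3}\delta^{-1}(|y|+T_k)|\rho|.\label{e-fk}
\end{align}

Put $z=|y|+T_K$. Suppose that $z\ge T_{i+64}$. Since $T_{i+64}\ge2^{-Ci}\delta\ge c_q\delta^q$ for every $q>1$, the trivial bounds $2$ and $2|\rho|$ imply \eqref{e-back} and \eqref{e-forw}. Otherwise choose $k$ with $T_k\le z<T_{k-1}$, so that $i+65\le k\le K$. Then
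\[
2^{Ck}z^{1-p}\le2^{Ck}T_{k-1}^{\beta-p}\delta^{1-\beta}\le C'2^{-k^{3/2}}\delta^{1-\beta},\qquad
2^{Ck+2k^2/3}z^{3/4}\le C'.
\]
Thus \eqref{e-bk} gives \eqref{e-back}, and \eqref{e-fk} gives \eqref{e-forw}.

Finally, the levels in $G_k^\delta(s)$ lie in $[i-1,k]$ and differ by at least $2$. For these levels, $\Lambda_l\le q_lq_{l+1}$ with $q_l=4^l\sqrt{2C_0/i}\ge1$. Therefore
\[G_k^\delta(s)\le\prod_{l=i-1}^{k+1}q_l\le2^{Ck+k^2-i^2}\,i^{-(k-i)/2}.\]
Take $k=2i$ and $K\ge2i$. Then $\delta^5\le T_k$, and \eqref{e-bk} gives \eqref{e-mod} with $\omega(\delta)=2^{Ci}i^{-i/2}$.
\end{proof}

\subsection{Linear equations with H\"older drift}

We now return to the deterministic field $b$. Let $u(t,x)$ be bounded and jointly H\"older continuous, with exponent $\alpha\in(0,\frac14]$ and norm at most $R$. We consider weakly continuous curves of \emph{signed} measures solving
\begin{equation}\label{e-lin}
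\partial_t\rho+\dv((b+u)\rho)=\kappa\Delta\rho+h.
\end{equation}
The term $h_r$ is a finite measure plus the divergence of an integrable field, both with norms bounded in $r$. Fix $\eta\in(0,1)$ and $0<\sigma\le\min\{\alpha,\eta\}/64$. With $\delta=t-s$, define
\[
\Err(s,t)=\delta^{\alpha/4}\int_s^tm_{1-\sigma/2}(r,t)\|\rho_r\|_\sigma\,dr
+\sum_{B\subset[s,t]}4^{-j(B)^3}|\rho_{s_B}|
+\int_s^tm_{1-\eta/2}(r,t)\|h_r\|_{-(1-\eta)}\,dr.
\]
By \eqref{e-m1}, for $\delta\le1$,
\begin{equation}\label{e-Esup}
\Err(s,t)\le C\delta^{\alpha/4}\sup_{[s,t]}\|\rho\|_\sigma+C\delta^{\eta/2}\sup_{[s,t]}\|h\|_{-(1-\eta)}.
\end{equation}

\begin{proposition}\label{p-dual}
Let $0\le\kappa\le\delta\le T_{j_1}$ and $0<p<\beta<1$. Let $\rho$ solve \eqref{e-lin} and be bounded in $W^{\sigma,1}$ on $[s,t]$. Then
\begin{align}
|\rho_t|&\le\sup_{\psi\in\Psi}\pair\psi{\rho_s}+C\Err(s,t),\label{e-I}\\
|D_y\rho_t|&\le C\delta^{-1}|y|^{1/4}|\rho_s|+C\Err(s,t),\label{e-II}
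\end{align}
where $\Psi$ is the set of functions such that
\[
\|\psi\|_\infty\le1,\qquad\|\psi\|_{C^p}\le Cm_\beta(s,t),\qquad\sup_{|y|\le\delta^5}\|D_y\psi\|_\infty\le\omega(\delta)+C\delta.
\]
\end{proposition}
\begin{proof}
{\it Step 1: freezing the drift.} Let $\chi_z(x)=\chi(x/\sqrt\delta-z)$, $z\in\Z^n$, be a partition of unity, with $\chi\ge0$ smooth and compactly supported. Put $w_z=u(t,\sqrt\delta z)$ and $\rho^z=\chi_z\rho$. Then
\[
\partial_r\rho^z+\dv((b+w_z)\rho^z)-\kappa\Delta\rho^z=h^z:=\chi_zh-\dv(v_z\rho)+c_z\rho,
\]
where
\[v_z=\chi_z(u-w_z)+2\kappa\nabla\chi_z,\qquad c_z=(b+u)\cdot\nabla\chi_z+\kappa\Delta\chi_z.\]
Since $\kappa\le\delta$, we have the pointwise bounds
\[\sum_z|v_z|\le C\delta^{\alpha/2},\qquad\sum_z|D_yv_z|\le C\min\{|y|,\sqrt\delta\}^\alpha,\qquad\sum_z|c_z|\le C\delta^{-1/2}.\]
The product rule for $D_y$ gives
\begin{equation}\label{e-loc}
\sum_z\|v_z\rho\|_\sigma\le C\delta^{(\alpha-\sigma)/2}\|\rho\|_\sigma,\qquad
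\sum_z\|\rho^z\|_\sigma\le C\delta^{-\sigma/2}\|\rho\|_\sigma.
\end{equation}

{\it Step 2: the test functions.} Take $f\in C_c^\infty$ with $|f|\le1$. Let $\varphi^z_r=Q_{r,t}f$, computed with the drift $w_z$. Between consecutive left endpoints of blocks of level at most $K$, the set of averaged phases is constant, and the active shear has phase $0$. On such an interval,
\[\partial_r\varphi^z+(b^{0,K}+w_z)\cdot\nabla\varphi^z+\kappa\Delta\varphi^z=0.\]
When $r$ decreases to $s_B$, with $B\subset[s,t]$, the phase of $B$ becomes averaged and $\varphi^z$ jumps. If several blocks start together, we average their phases one at a time, from the smallest block to the largest. The jump due to $B$ is then $(Q_B-R^0_{\overline B})\tilde f$ for a function $\tilde f$ with $|\tilde f|\le1$.

Fix $\lambda\in(0,1)$ and take $K$ large, with $T_K\le\lambda$. We follow the quantity
\[
\sum_z\pair{(\varphi^z_r)^\lambda}{(\rho^z_r)^\lambda}=\pair{\psi_r}{\rho_r},\qquad
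\psi_r=\sum_z\chi_z(\varphi^z_r)^{\lambda\lambda},
\]
where $\lambda\lambda$ denotes double mollification. Let $0<p'<\beta'<1$. By \eqref{e-back} and $m_{\beta'}(r,t)\ge\delta^{-\beta'}$,
\begin{equation}\label{e-psi}
\|(\varphi^z_r)^{\lambda\lambda}\|_{C^{p'}}+\|\psi_r\|_{C^{p'}}\le Cm_{\beta'}(r,t),
\end{equation}
uniformly in $\lambda$ and $K$. Together with \eqref{e-mod}, this shows that $\psi_s\in\Psi$.

{\it Step 3: the jumps.} All blocks in $[s,t]$ have level at least $j_1$. By the second part of Lemma \ref{l-block}, a block of level $j\le K-3$ changes $\pair{\psi_r}{\rho_r}$ by at most $4^{-j^3}|\rho_{s_B}|$. For the last three levels, we compare both $Q_B$ and $R^0_{\overline B}$ with $H$, using the second bound in \eqref{e-duh}. Their total contribution is at most $C2^{-K}\lambda^{-1}\sup|\rho|$.

{\it Step 4: between the jumps.} Write $\varphi=\varphi^z_r$ and $\tilde\rho=\rho^z_r$. In the time derivative of $\pair{\varphi^\lambda}{\tilde\rho^\lambda}$, the terms with $w_z$ and $\kappa$ cancel. Since $\dv b^\lambda=0$, this derivative equals
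\[
\pair{\varphi^{\lambda\lambda}}{h^z}
+\pair{(b\varphi)^\lambda-b^\lambda\varphi^\lambda}{\nabla\tilde\rho^\lambda}
+\pair{\nabla\varphi^\lambda}{(b\tilde\rho)^\lambda-b^\lambda\tilde\rho^\lambda}
+O(2^{-K}\lambda^{-1}|\tilde\rho|).
\]
The last term accounts for $b-b^{0,K}$. Using only $|b|\le1$ and \eqref{e-back}, we have
\begin{align*}
\|(b\varphi)^\lambda-b^\lambda\varphi^\lambda\|_\infty+\lambda\|\nabla\varphi^\lambda\|_\infty&\le Cm_{1-\sigma/2}(r,t)\lambda^{1-\sigma},\\
|(b\tilde\rho)^\lambda-b^\lambda\tilde\rho^\lambda|+\lambda|\nabla\tilde\rho^\lambda|&\le C\lambda^{-n}\int_{|y|\le\lambda}|D_y\tilde\rho|\,dy.
\end{align*}
The two commutator terms therefore contribute at most
\[
C\int_s^tm_{1-\sigma/2}(r,t)\sum_z\int_{|y|\le\lambda}|D_y\rho^z_r|\,\frac{dy}{|y|^{n+\sigma}}\,dr.
\]
This bound does not depend on $K$. It tends to $0$ with $\lambda$, by \eqref{e-m1}, \eqref{e-loc} and dominated convergence.

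It remains to bound the terms with $h^z$. By \eqref{e-std}, \eqref{e-loc} and \eqref{e-psi}, their sum over $z$ is at most
\[
Cm_{1-\eta/2}\|h\|_{-(1-\eta)}+Cm_{1-\sigma/2}\,\delta^{(\alpha-\sigma)/2}\|\rho\|_\sigma+C\delta^{-1/2}|\rho|.
\]
Since $\delta^{-1/2}\le\delta^{\alpha/4}m_{1-\sigma/2}(r,t)$, its time integral is at most $C\Err(s,t)$.

{\it Step 5: conclusion.} As $\psi_t=f^{\lambda\lambda}$, we have proved
\[\limsup_{\lambda\to0}\ \limsup_{K\to\infty}\big|\pair f{\rho_t}-\pair{\psi_s}{\rho_s}\big|\le C\Err(s,t).\]
This gives \eqref{e-I}. For \eqref{e-II}, take $f=\frac12D_{-y}f_0$ with $|f_0|\le1$. Applying \eqref{e-forw} to each $(\rho^z_s)^{\lambda\lambda}$ gives $|\pair{\psi_s}{\rho_s}|\le C\delta^{-1}(|y|+T_K)^{1/4}|\rho_s|$, and the claim follows.
\end{proof}

Larger viscosities are handled by the heat kernel alone. Suppose that $h$ is a measure, that $|\rho|+|h|\le N$ on $[t-\delta,t]$, and that $0<\delta\le\kappa\le1$. Duhamel's formula for the heat equation gives
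\begin{equation}\label{e-heat}
|D_y\rho_t|\le CN|y|^{1/2}\Big((\kappa\delta)^{-1/4}+\int_0^\delta(\kappa r)^{-3/4}dr\Big)\le CN|y|^{1/2}\delta^{-1/2}.
\end{equation}

\begin{proposition}\label{p-reg}
Let $0<\vartheta\le1$, and let $\rho$ solve \eqref{e-lin} and be bounded in $W^{\sigma,1}$ on $[t-\vartheta,t]$. On this interval, assume either that $\kappa=0$ and $|\rho|+\|h\|_{-(1-\eta)}\le N$, or that $\kappa\in[0,1]$, $h$ is a measure and $|\rho|+|h|\le N$. Then
\[\|\rho_t\|_\sigma\le C\vartheta^{-8\sigma}N,\]
where $C$ depends only on $b,R,\alpha,\eta,\sigma$.
\end{proposition}
\begin{proof}
For small $y$ take $\delta=|y|^{1/8}$. Use \eqref{e-II} and \eqref{e-Esup} if $\kappa\le\delta$, and \eqref{e-heat} otherwise. Whenever $[r-\delta,r]\subset[t-\vartheta,t]$, we obtain
\begin{equation}\label{e-boot}
|D_y\rho_r|\le CN|y|^{\eta/16}+C|y|^{\alpha/32}\sup_{[r-\delta,r]}\|\rho\|_\sigma.
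\end{equation}
Let $r\in(t-\vartheta,t]$ and $q=c\,(r-t+\vartheta)$, with $c\le T_{j_1}$ small. Use \eqref{e-boot} for $|y|\le q^8$, and $|D_y\rho_r|\le2N$ for the other $y$. This gives
\[\|\rho_r\|_\sigma\le CNq^{-8\sigma}+Cq^{\alpha/8}\sup_{[r-q,r]}\|\rho\|_\sigma.\]
The finite number $Y=\sup_r(r-t+\vartheta)^{8\sigma}\|\rho_r\|_\sigma$ thus satisfies $Y\le CNc^{-8\sigma}+Cc^{\alpha/8}Y$. For small $c$, the last term is absorbed by the left-hand side.
\end{proof}

\section{Proof of the main theorems}\label{s-proof}

We take the initial time $t_0$ as the origin and work on a bounded interval $[0,T]$. This choice of origin is arbitrary, except where \eqref{e-m2} is used. We set $\alpha=\gamma/2$.

\subsection{Existence -- Proof of Theorem \ref{t-ex}}\label{s-ex}

We first collect bounds valid for every solution of \eqref{e-PDE}, uniformly in $\kappa\in[0,1]$. By {\bf (s)}, $|\src[\mu]|\le|\src[0]|+L|\mu|$, so Gronwall's lemma bounds the mass. By {\bf (V)}, the fields $u[\mu_t]$ are then bounded in $C^\gamma$. Testing the equation with a $C^\gamma$ function mollified at scale $|t-s|^{1/2}$ gives
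\begin{equation}\label{e-time}
d_\gamma(\mu_t,\mu_s)\le C|t-s|^{\gamma/2}.
\end{equation}
Hence $u(t,x)=u[\mu_t](x)$ is bounded in $C^\alpha$, jointly in $(t,x)$. Thus $\mu$ solves \eqref{e-lin} with the measure $h=\src[\mu]$.

We claim that every regular solution satisfies \eqref{e-reg}, uniformly in $\kappa$. Take $\eta=\alpha$. Apply \eqref{e-boot} with an exponent $\sigma$ so small that $\mu$ is bounded in $W^{\sigma,1}$ near the times considered. We get $|D_y\mu_t|\le C|y|^{\alpha/32}$, locally uniformly in $t>0$. So $\mu$ is locally bounded in $W^{\sigma,1}$ for every $\sigma\le\alpha/64=\gamma/128$. Proposition \ref{p-reg}, with $\vartheta=\min\{t/2,1\}$, proves the claim.

For $\kappa>0$, the Cauchy problem has exactly one solution. Indeed, freeze $u$ and $\src$ along a given continuous curve. This gives a linear Fokker--Planck equation with bounded drift and positive source, which has a positive solution. Consider two given curves of bounded mass, with difference $\tilde\rho$. By Duhamel's formula, {\bf (V)} and {\bf (s)}, the difference $\rho$ of the corresponding solutions satisfies
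\[|\rho_t|\le C_\kappa\int_0^t(t-r)^{-1/2}\big(|\rho_r|+|\tilde\rho_r|\big)\,dr.\]
The Picard iterates have bounded masses, so they converge, and the solution is unique. It is regular by \eqref{e-heat}.

Now let $\mu^m$ be regular solutions with viscosities $\kappa_m\to0$ and data $\bar\mu^m\to\bar\mu$. The data are tight, the velocities are bounded, and the sources lie in a fixed ball. Testing with large cutoffs shows that the measures $\mu^m_t$, $t\le T$, are tight. By \eqref{e-time} and the Ascoli--Arzel\`a theorem, a subsequence converges in $d_\gamma$, locally uniformly in time, to a curve $\mu$.

By {\bf (V)} and {\bf (s)}, the terms with $u$ and $\src$ pass to the limit. So does the term with $b$, by dominated convergence, because $b$ is bounded and continuous in $x$. Thus $\mu$ solves \eqref{e-MDE}. It satisfies \eqref{e-reg} by lower semicontinuity, so it is regular.

Finally, the bound on the support is the usual finite-speed property of positive solutions of a continuity equation, here with speed at most $\varepsilon+\|u[\mu_r]\|_\infty$. \hfill$\square$

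\subsection{Uniqueness -- Proof of Theorem \ref{t-un}}\label{s-un}

Let $\mu,\nu$ be regular solutions to \eqref{e-MDE}. Their difference $\rho=\mu-\nu$ solves \eqref{e-lin} with $\kappa=0$, $u=u[\mu]$ and
\[h=-\dv\big((u[\mu]-u[\nu])\nu\big)+\src[\mu]-\src[\nu].\]
Fix $0<p<\beta<1$. Decreasing $\gamma$, we may assume $\gamma\le p$. Set $\eta=\alpha/64$, and choose $\sigma\le\eta/64$ with $\beta+8\sigma<1$. By \eqref{e-std} and by \eqref{e-reg} for $\nu$,
\begin{equation}\label{e-h}
\|h_r\|_{-(1-\eta)}\le Cr^{-8\eta}\|\rho_r\|_{-\gamma}.
\end{equation}
The weak formulation also gives, for smooth $f$ with bounded derivatives,
\begin{equation}\label{e-weak}
|\pair f{\rho_r-\rho_0}|\le C\|f\|_{C^1}\int_0^r|\rho_{r'}|\,dr'.
\end{equation}

We treat two situations together. For uniqueness, $\rho_0=0$, the origin is arbitrary, and we put $\beta_0=0$. For stability, the origin satisfies \eqref{e-m2}, and we put $\beta_0=\beta$. In both cases define
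\[X(t)=\|\rho_0\|_{-p}+\sup_{0<r\le t}r^{\beta_0}|\rho_r|<\infty.\]
Let $r\le1$ and $\|f\|_{C^\gamma}\le1$. The mollification $f^r$ satisfies
\[\|f-f^r\|_\infty\le r^\gamma,\qquad\|f^r\|_{C^p}\le Cr^{\gamma-p},\qquad\|f^r\|_{C^1}\le Cr^{\gamma-1}.\]
Hence \eqref{e-weak} gives $\|\rho_r\|_{-\gamma}\le Cr^{\gamma-\beta_0}X(r)$. Since $8\eta\le\gamma$, estimate \eqref{e-h} and Proposition \ref{p-reg} on $[r/2,r]$ yield
\begin{equation}\label{e-X}
\|h_r\|_{-(1-\eta)}\le Cr^{-\beta_0}X(r),\qquad\|\rho_r\|_\sigma\le Cr^{-8\sigma-\beta_0}X(r).
\end{equation}

{\it Uniqueness for short times.} For small $t$, apply \eqref{e-I} on $[s,t]$ with $s=t^6$, so that $s\le(t-s)^5$. As $t\to0$, uniformly in $\psi\in\Psi$, the mollification at scale $s$ satisfies
\[\|\psi-\psi^s\|_\infty+s\|\psi^s\|_{C^1}=o(1).\]
Since $\rho_0=0$, estimate \eqref{e-weak} gives $\pair\psi{\rho_s}\le o(1)X(t)$. By \eqref{e-Esup} and \eqref{e-X},
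\[\Err(t^6,t)\le C\big(t^{\alpha/4-48\sigma}+t^{\eta/2}\big)X(t)=o(1)X(t).\]
Thus there is $t_1>0$ such that $|\rho_t|\le\frac12X(t)$ for all $t\le t_1$. This forces $X(t_1)=0$.

{\it Stability for short times.} By \eqref{e-m2} and \eqref{e-X}, for $0<s<t\le1$,
\[\Err(s,t)\le C\big(t^{\alpha/4-8\sigma}+t+t^{\eta/2}\big)t^{-\beta}X(t)\le Ct^{\eta/2-\beta}X(t).\]
The first term in \eqref{e-I} is at most $Cm_\beta(s,t)\|\rho_s\|_{-p}$. Let $s\downarrow0$ along a sequence realizing the lower limit in \eqref{e-m2}. For small $t$ we get
\[t^\beta|\rho_t|\le C\|\rho_0\|_{-p}+Ct^{\eta/2}X(t).\]
Hence $X(t_1)\le C\|\rho_0\|_{-p}$, for a time $t_1>0$ that depends on the initial measures only through a bound on their masses.

{\it Later times.} Let $M(t)=\sup_{[t_1/4,t]}|\rho|$. By \eqref{e-h} and Proposition \ref{p-reg} with $\vartheta=t_1/4$,
\[\|\rho_r\|_\sigma+\|h_r\|_{-(1-\eta)}\le CM(r)\qquad\text{for }t_1/2\le r\le T.\]
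For $t\in[t_1,T]$ and small $\delta\le t_1/2$, estimates \eqref{e-I} and \eqref{e-Esup} give
\[|\rho_t|\le|\rho_{t-\delta}|+C\delta^{\eta/2}M(t).\]
Fix $\delta$ with $C\delta^{\eta/2}\le\frac12$. Then $M(t)\le2\max\{M(t_1),M(t-\delta)\}$, and finitely many steps give $M(T)\le CM(t_1)$.

This proves uniqueness and \eqref{e-TV}. The composition law and the periodicity of $S$ follow from uniqueness, which completes Property 1. Inserting \eqref{e-TV} in \eqref{e-weak} gives $W^g(\mu_t,\nu_t)\le Cd_p(\bar\mu,\bar\nu)$, because $\beta<1$. Then \eqref{e-flat} follows from \eqref{e-std}, and Property 3 is proved.

For Property 2, Section \ref{s-ex} shows that every subsequence has a further subsequence converging to a regular solution with datum $\bar\mu$. By uniqueness, the whole sequence converges. \hfill$\square$

\medskip
{\it Proof of Corollary \ref{c-ode}.} The transition probabilities of the stochastic equation solve \eqref{e-PDE} with $u[\mu]=u$ and $\src=0$. By Property 2, those starting from $x_m\to x$ with viscosities $\kappa_m\to0$ converge to $S_{s,t}\delta_x$. Hence the transition operators converge locally uniformly on each bounded continuous function.

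The laws of the paths are tight, because $X-\sqrt{2\kappa}W$ is uniformly Lipschitz. By the Markov property, their finite-dimensional distributions converge to those of the Markov process with transitions $S_{s,t}\delta_x$. These transitions have densities by \eqref{e-reg}. Finally, the map $X\mapsto\int(u(X_r)+b(r,X_r))\,dr$ is continuous for uniform convergence on bounded intervals. The limit law is therefore concentrated on integral curves. \hfill$\square$

\end{document}
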